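# Algebraic Bond-orientational Order in Colloidal Mixtures with Radial Pair Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hexatic bond-orientational order occurs in an off-lattice system whose particles interact only through radial pair potentials of finite range. The system is a specially constructed two-dimensional mixture of colloids and ideal depletants. At small depletant activity, the bond-orientational function $g_B(r)$ decays exponentially. At large activity, it lies between two power laws, and its exponent can be made smaller than any given positive number, in particular $1/4$. The proof rests on an exact elimination of the depletants, which turns the bond angles into a plane-rotator ferromagnet. The algebraic order can coexist with a positional entropy per particle arbitrarily close to that of an ideal gas. It also survives when the colloids that anchor the bonds are pinned in an amorphous pattern. The one-component Yukawa system and the solid–hexatic transition are not covered.

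---

According to the Kosterlitz-Thouless-Halperin-Nelson-Young (KTHNY) theory [1–3], a two-dimensional (2D) crystal can melt through an intermediate hexatic phase. This phase is recognized by the sixfold bond-orientational function $g_B(r)$. The function tends to a constant in the solid and decays exponentially in the liquid, whereas in the hexatic it decays algebraically with an exponent of at most $1/4$.

Qi, Chen, Jin, and Yang [4] applied this criterion to 2500 Brownian particles with a soft Yukawa potential. They found algebraic decay over about twenty particle spacings. Experiments [5] and much larger simulations [6,7] also support the hexatic phase (see Ref. [8] for a recent review), but no finite sample can fix the asymptotic decay.

The rigorous results on algebraic decay that we know concern spins. Fröhlich and Spencer proved it for the lattice plane rotator [9], whose critical exponent $1/4$ is established in a recent preprint [10]. The closest works to ours are those of Gruber, Tamura, and Zagrebnov, on moving particles that carry spins [11], and of Dario and Garban, on spins placed on random graphs [12]. In all these models, the spins can be rotated without moving a particle. A bond angle cannot be rotated in this way, and even the Mermin-Wagner argument then fails in general [13,14]. To our knowledge, algebraic bond-orientational order has not been proved for any continuum system with isotropic short-range forces.

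In this work, we construct such a system. Its particles have no internal degrees of freedom, and the angular interaction is generated by ideal depletants, as in the Asakura-Oosawa model [15]. The new step is a choice of depletants for which this interaction depends *exactly* on differences of bond angles.

First, we describe the model. We set $k_BT=1$ and use the grand-canonical ensemble in a periodic square box of large integer side $L$. There are $2N$ species of colloids, $A_k$ and $B_k$, each with activity $z$. We call $k=1,\dots,N$ the color. Put $D_{kk}=7$ and $D_{kl}=r_0$ for $k\ne l$. With $\varepsilon\ll r_0\ll1$, the colloid potentials are

$$
\begin{aligned}
V_{A_kA_l}(r)&=\begin{cases}\infty,& r<D_{kl}+2\varepsilon\ \text{ or }\ 3<r<3+\varepsilon,\\ U(r),&\text{otherwise},\end{cases}\\[2pt]
V_{A_kB_l}(r)&=\begin{cases}-E,& k=l\ \text{ and }\ \varepsilon/2\le r\le\varepsilon,\\ \infty,&\text{all other } r<D_{kl}+\varepsilon,\\ 0,&\text{otherwise},\end{cases}\\[2pt]
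V_{B_kB_l}(r)&=\begin{cases}\infty,& r<D_{kl},\\0,&\text{otherwise}.\end{cases}
\end{aligned}\tag{1}
$$

Here, $U\ge0$ is any potential that vanishes for $r\ge1/4$ and has $\bar U=\int U\,d^2x<\infty$. A truncated Yukawa repulsion is allowed.

The depletants do not interact with each other, and all have activity $\zeta$. There is one species for each choice of

- an ordered pair of colors $k\neq l$,
- an integer $j=0,\dots,6$,
- four signs $\sigma_n=\pm1$ with $\sigma_1\sigma_2\sigma_3\sigma_4=1$.

This species interacts only with $A_k$, $B_k$, $A_l$, and $B_l$. The Boltzmann factors are $e^{-V(r)}=1+b\sigma_nf_n(r)$, with $n=1,2,3,4$ respectively, where

$$
\begin{aligned}
f_1&=(-1)^j\tbinom6j P_6(32r^2/\varepsilon^2-1)&&(r\le\varepsilon/4),\\
f_2&=-\ln(r/\varepsilon)&&(\varepsilon/4\le r\le5\varepsilon/4),\\
f_3&=r^{2j}&&(r\le3+\varepsilon/2),\\
f_4&=r^{12-2j}&&(r\le3+2\varepsilon).
\end{aligned}\tag{2}
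$$

Each $f_n$ vanishes outside the stated interval, $P_6$ is the Legendre polynomial, and $b>0$ is so small that $b|f_n|\le1/2$. In place of $\zeta$, we use the control parameter

$$
J=\tfrac83\,b^4\mu_6\,\zeta,\qquad \mu_n=\int_{|\alpha|\le\varepsilon/4}P_6(32|\alpha|^2/\varepsilon^2-1)\,|\alpha|^{2n}\,d^2\alpha .\tag{3}
$$

By the orthogonality of the Legendre polynomials, $\mu_0=\dots=\mu_5=0$ and $\mu_6>0$.

Two colloids are counted as nearest neighbors when their distance is at most $\varepsilon$. By Eq. (1), a colloid has at most one neighbor, and neighbors form a dimer $A_kB_k$. The local order parameter of an $A$ particle is then $\psi_6=e^{6i\theta}$, where $\theta$ is the angle of its bond. We put $\psi_6=0$ for an unbound particle.

Let $Q$ be a square of side 2, aligned with the box. Let $n(Q)$ be the number of $A$ particles in $Q$ and $\Psi(Q)$ the sum of their $\psi_6$. The binned bond-orientational function is

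$$
g_B(\mathbf x)=\frac{\langle\Psi(Q)\,\Psi^*(Q+\mathbf x)\rangle}{\langle n(Q)\,n(Q+\mathbf x)\rangle},\qquad 10\le r=|\mathbf x|\le L/4 .\tag{4}
$$

We use two known results on plane rotators. The first is Ginibre's theorem [16]. For nonnegative couplings, the averages of cosines of integer combinations of the angles are nonnegative and increase with every coupling. The second is the Fröhlich-Spencer bound [9]. For every $\eta>0$, there is a $\beta_\eta$ such that the nearest-neighbor rotator on $\mathbb Z^2$ satisfies

$$
\langle\cos(\alpha_u-\alpha_{u'})\rangle_\beta\ge c\,(1+|u-u'|)^{-\eta}\qquad(\beta\ge\beta_\eta).\tag{5}
$$

The average is the infinite-volume limit with free boundaries, which agrees with the limit for fixed boundaries [17].

Now fix $\eta>0$, $J_0>0$, and $U$, and choose the other parameters in the following order:

$$
\begin{gathered}
m\ge\max(m_0,\,16\beta_\eta/J_0),\qquad q=\tfrac14e^{-4J_0m^2},\\
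r_0\le\frac1{21\sqrt m},\qquad M=\lceil(19/r_0)^2\rceil,\qquad N\ge2M,\qquad\varepsilon\le\frac1{352M},\\
z\le\frac q{4N},\qquad\kappa\equiv\frac{3\pi}4\varepsilon^2Nz^2e^{E}\ge256\,m\,e^{(4J_0+16\bar U)m}.
\end{gathered}\tag{6}
$$

Here, $m$ is an integer and $m_0$ is an absolute constant specified below. The last condition is met by taking $E$ large. Our results are as follows, with positive constants $c$, $C$ independent of $\mathbf x$ and $L$.

**(I)** *For every $J\geq0$, there is an $\eta'>0$ such that $0\le g_B\le Cr^{-\eta'}$. Moreover,*

$$
g_B(\mathbf x)\le C\,2^{-r/3}\quad\text{if }J\le\frac1{33M},\qquad\qquad
\liminf_{L\to\infty}g_B(\mathbf x)\ge c\,r^{-\eta}\quad\text{if }J\ge J_0.\tag{7}
$$

*The analogue of $g_B$ for $e^{ip\theta}$ vanishes whenever $p$ is not a multiple of 6.*

**(II)** *For every $\eta,\delta>0$, one can choose $J=J_0$, $U$, parameters satisfying Eq. (6), and a density $\rho$ with the following property. For all large $L$, the probability density of the dimer positions, relative to an ideal gas of density $\rho$, is at most $e^{\delta\rho L^2}$.*

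**(III)** *If $r_0$ is small enough, (I) also holds, after averaging over the pinning, when the $A$ particles are pinned in a suitable homogeneous isotropic random pattern. The pair distribution function of this pattern equals 1 for all $r>15$.*

We begin the proof by eliminating the depletants. Positions are written as complex numbers. A dimer is described by the position $c$ of its $A$ particle and by its bond vector $d=\ell e^{i\theta}$, where $\varepsilon/2\le\ell\le\varepsilon$. The three hard-core diameters in Eq. (1) differ in steps of $\varepsilon$. By the triangle inequality, every constraint between a bound $B$ and a colloid outside its dimer therefore follows from the constraints on its partner $A$. The colloids thus form a gas of dimers and unbound particles in which Eq. (1) does not involve the bond vectors. The total dimer activity is $\kappa$.

Colloids of the same species are at least 7 apart, so a depletant at $y$ feels at most one colloid of each species. Let $F_n(y)$ be the value of $f_n$ for that colloid, or zero if there is none. In the sum over the eight allowed sign vectors, every nonempty proper subproduct of the $\sigma_n$ cancels:

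$$
\sum_\sigma\prod_{n=1}^4(1+b\sigma_nF_n)=8\,(1+b^4F_1F_2F_3F_4).\tag{8}
$$

Since the depletants are ideal, they contribute, up to a constant, the exact factor

$$
\exp\Big[8\zeta b^4\sum_{k\ne l}\sum_{j=0}^6\int F_1F_2F_3F_4\,d^2y\Big].\tag{9}
$$

Suppose that the integrand is nonzero. Then the particles $A_k$ and $B_k$ seen from $y$ are less than 7 apart, so they form a dimer $(c,d)$. Likewise, $A_l$ and $B_l$ form a dimer $(c',d')$. We also have $|c-c'|\le3+3\varepsilon/4$, and the forbidden shell in Eq. (1) reduces this to $|c-c'|\le3$.

Conversely, two dimers with $|c-c'|\le3$ have different colors, and all four cutoffs in Eq. (2) are satisfied on the whole disk $y=c+\alpha$, $|\alpha|\le\varepsilon/4$. On this disk, the sum over $j$ produces the polynomial

$$
\big(|y-c'-d'|^2-|y-c'|^2\big)^6=\big(a_0-\alpha\bar d'-\bar\alpha d'\big)^6 ,\tag{10}
$$

where $a_0$ is independent of $\alpha$. Because $|\alpha|\le|d|/2$, we also have the uniformly convergent series

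$$
F_2=-\ln\frac{|d|}\varepsilon+\sum_{n\ge1}\frac1{2n}\Big[\Big(\frac\alpha d\Big)^n+\Big(\frac{\bar\alpha}{\bar d}\Big)^n\Big].\tag{11}
$$

Integrate the product of Eqs. (10) and (11) against the radial weight $P_6$. A monomial $\alpha^{p}\bar\alpha^{p'}$ of Eq. (10), with $p+p'\le6$, gives a multiple of $\mu_{\max(p,p')}$. Hence only $\alpha^6$ and $\bar\alpha^6$ survive, and the integral equals $(\mu_6/6)\,\mathrm{Re}\,(d'/d)^6$. The quantity $a_0$, which contains the direction of $c-c'$, has dropped out. Adding the two orders of each pair of dimers, we obtain the effective energy

$$
H_{\rm eff}=-\sum_{\substack{i<k\\|c_i-c_k|\le3}}J_{ik}\cos6(\theta_i-\theta_k),\qquad
J_{ik}=\frac J2\Big[\Big(\frac{\ell_i}{\ell_k}\Big)^6+\Big(\frac{\ell_k}{\ell_i}\Big)^6\Big]\in[J,33J].\tag{12}
$$

Let $\Gamma$ denote all colloid variables except the bond angles. Given $\Gamma$, the angles $\phi_i=6\theta_i$ form a ferromagnetic plane rotator, so $g_B\ge0$. Each bond can be turned separately by $60^\circ$ at no cost, which proves the last statement of (I). Note also that the $A$ particles and unbound $B$ particles are mutually at least $r_0$ apart. A disk of radius 9 therefore contains at most $M$ of them.

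Next, we show that there are enough dimers. Divide the box into unit cells. Set $\chi_u=1$ if cell $u$ contains at least $m$ dimer positions $c_i$, and $\chi_u=0$ otherwise. We claim that, for every $J\ge0$,

$$
\mathrm{Prob}(\chi_u=0\mid\text{all dimers and unbound colloids located outside }u)\le q.\tag{13}
$$

Adding an unbound colloid multiplies the weight by at most $z$. The probability of finding one in the cell is therefore at most $2Nz\le q/2$.

Let $p_n$ be the conditional probability that the cell contains $n$ dimers and no unbound colloid. For $n<2m$, we insert one more dimer into the central square of area $1/4$.

- At least $N/2$ colors are absent from the disk of radius 9 about the center of the cell, and any of them may be used.
- Hard cores exclude an area of at most $8\pi mr_0^2\le1/16$, and shells exclude at most $22M\varepsilon\le1/16$. An area of at least $1/8$ remains.
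- Only the dimers inside the cell contribute to $U$. By Jensen's inequality, the position integral is at least $e^{-16m\bar U}/8$.
- The new terms of $H_{\rm eff}$ have zero mean over the new angle, so their average Boltzmann factor is at least 1.

Thus $(n+1)p_{n+1}\ge\lambda p_n$, with $\lambda=\kappa e^{-16m\bar U}/16\ge16m\,e^{4J_0m}$. Comparing $p_n$ with $p_{n+m}$ gives $\sum_{n<m}p_n\le(2m/\lambda)^m\le q/2$, which proves Eq. (13).

Exposing the cells one at a time, we see that the $\chi_u$ stochastically dominate independent variables with mean $1-q$. Each square in Eq. (4) contains a whole cell, so the denominator of $g_B$ lies between $1/2$ and $M^2$.

The upper bounds in (I) hold for each $\Gamma$ separately. Take two dimers $i,k$ at distance $R>1$. Following McBryan and Spencer [18], we shift each angle $\phi_j$ by an imaginary amount of size

$$
\xi_j=\gamma\,\max\Big\{0,\ \ln\frac{R}{\max(1,|c_j-c_i|)}\Big\},\qquad\gamma\le\tfrac13 .
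$$

Across a coupled pair whose nearer member is at distance $t$ from $c_i$, the shift changes by at most $3\gamma/\max(1,t)\le1$. Hence

$$
\langle\cos(\phi_i-\phi_k)\rangle_\Gamma\le R^{-\gamma}\exp\sum_{j<l}J_{jl}\,[\cosh(\xi_j-\xi_l)-1]\le R^{-\gamma}e^{C_0JM^2\gamma^2(1+\ln R)},\tag{14}
$$

with an absolute constant $C_0$. The choice $\gamma=1/(3+2C_0JM^2)$ gives the power-law upper bound with $\eta'=\gamma/2$.

For small $J$, we use the local Ward identity [19]. Integration by parts in $\phi_i$, followed by Ginibre's theorem, gives

$$
\begin{aligned}
\langle\cos(\phi_i-\phi_k)\rangle_\Gamma&=\tfrac12\sum_jJ_{ij}\langle\cos(\phi_j-\phi_k)-\cos(2\phi_i-\phi_j-\phi_k)\rangle_\Gamma\\
&\le\tfrac12\sum_jJ_{ij}\langle\cos(\phi_j-\phi_k)\rangle_\Gamma .
\end{aligned}\tag{15}
$$

If $33JM\le1$, the coefficients on the right sum to at most $1/2$. At least $R/3$ iterations are needed to reach $k$, which proves the first bound in Eq. (7).

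For the lower bound, we adapt the argument of Dario and Garban [12], based on Wells' inequality [20], to blocks of dimers. Let $J\ge J_0$, and let $u$ and $u'$ be cells contained in $Q$ and $Q+\mathbf x$. Fix a finite block $\Lambda$ of cells containing both, and take $L$ large.

In each cell $v\in\Lambda$ with $\chi_v=1$, select $m$ dimers and put $\mathbf S_v=\sum(\cos\phi_i,\sin\phi_i)$. Dimers in adjacent cells are less than 3 apart and hence are coupled. We lower the couplings between selected dimers in adjacent cells to $J_0$ and delete all other couplings. The Boltzmann factor becomes

$$
\exp\Big[J_0\sum_{\langle vw\rangle}\chi_v\chi_w\,\mathbf S_v\cdot\mathbf S_w\Big],\tag{16}
$$

where we attach $m$ free angles to each cell with $\chi_v=0$. By Ginibre's theorem, the numerator of Eq. (4) is at least the mean of $F(\chi)=\chi_u\chi_{u'}\langle\mathbf S_u\cdot\mathbf S_{u'}\rangle_\chi$, and $F$ is increasing in $\chi$.

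We compare this mean with an auxiliary ensemble $\nu$. In $\nu$, the $\chi_v$ are a priori independent with mean $3/4$, and they are weighted together with the angles by Eq. (16). Changing one $\chi_v$ from 0 to 1 multiplies the weight by at most $e^{4J_0m^2}$. Therefore

$$
\nu(\chi_v=0\mid\text{all other }\chi)\ge(1+3e^{4J_0m^2})^{-1}\ge q .
$$

By Eq. (13), the true $\chi$ dominates the auxiliary one. Writing $R_v=\chi_v|\mathbf S_v|$ and $\alpha_v=\arg\mathbf S_v$, we get

$$
\langle\Psi(Q)\Psi^*(Q+\mathbf x)\rangle\ge\langle R_uR_{u'}\cos(\alpha_u-\alpha_{u'})\rangle_\nu .\tag{17}
$$

A priori, the $R_v$ and $\alpha_v$ are all independent, and the $\alpha_v$ are uniform. By the central limit theorem, $\mathrm{Prob}(|\mathbf S_v|^2\ge m/4)\to e^{-1/4}>2/3$ as $m\to\infty$. We choose $m_0$ so that this probability is at least $2/3$ for $m\ge m_0$. With $a=\sqrt m/4$, it follows that $\mathrm{Prob}(R_v\ge2a)\ge1/2\ge\mathrm{Prob}(R_v<a)$. Consequently, the a priori moments obey

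$$
\overline{(R_v+a)^p(R_v-a)^{p'}}\ge0\qquad(p,p'=0,1,2,\dots).\tag{18}
$$

Indeed, for odd $p'$, the contribution of $R_v\ge2a$ outweighs that of $R_v<a$.

Introduce an independent rotator $\alpha'$ on $\Lambda$ with $\beta=J_0a^2$. Write $C_{vw}=\cos(\alpha_v-\alpha_w)$ and $C'_{vw}=\cos(\alpha'_v-\alpha'_w)$. To evaluate $\langle R_uR_{u'}C_{uu'}-a^2C'_{uu'}\rangle$, we expand the joint Boltzmann factor and use

$$
\begin{aligned}
2(R_vR_wC\pm a^2C')&=(R_vR_w+a^2)(C\pm C')+(R_vR_w-a^2)(C\mp C'),\\
2(R_vR_w\pm a^2)&=(R_v+a)(R_w\pm a)+(R_v-a)(R_w\mp a).
\end{aligned}\tag{19}
$$

Every term is a nonnegative multiple of a product of moments of the form (18) and an angular integral of a product of factors $C\pm C'$. Such integrals are nonnegative [16]. The right-hand side of Eq. (17) is therefore at least $a^2\langle C'_{uu'}\rangle_{\beta,\Lambda}$. Since $\beta=J_0m/16\ge\beta_\eta$, we may let $L\to\infty$, then $\Lambda\to\mathbb Z^2$, and apply Eq. (5). This completes the proof of (I).

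We turn to the positions. For (II), we take weak couplings and a high density, in the spirit of the Kac limit [21]. Let $G$ be the uniform probability density on a disk of radius $H^2$, where $1/H\ge4$ is an integer. Choose

$$
K=512\beta_\eta,\qquad\rho=32m,\qquad J=J_0=\frac K\rho,\qquad U=\frac{K'}\rho\,G*G,\qquad\kappa=\rho e^{K'}.\tag{20}
$$

These choices are compatible with Eq. (6) when $m\ge m_0$ and $K'\ge K/4+5$. In the proof of (II), $C$ denotes absolute constants.

For any configuration $X=\{c_1,\dots,c_n\}$, let $e^{W(X)}$ be the average of $e^{-H_{\rm eff}}$ over the bond vectors. Define

$$
\omega(y)=\frac1\rho\sum_iG(y-c_i),\qquad s^2=\frac1{L^2}\int(\omega-1)^2\,d^2y .
$$

If $\rho H^2$ is an integer, there is a number $W_0$, independent of $X$, such that

$$
|W(X)-W_0|\le CK\rho L^2\,(H+s+s^2).\tag{21}
$$

To prove this, note that adding or removing one coupling changes $W$ by at most $33K/\rho$. Let $\tau(y)$ be the integral of $\omega$ over the disk of radius 4 about $y$. Then $\|\tau\|_2\le16\pi\|\omega\|_2\le16\pi(1+s)L$, and a dimer within distance $1/2$ of $y$ has at most $\rho\tau(y)$ couplings.

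Lay down a square grid of spacing $H$ with a uniformly random offset. A given point lies within $H^2$ of a grid line with probability at most $4H$. The number of the other points in a grid square exceeds $\rho H^2$ by at most $\rho\int|\omega-1|$, the integral being taken over that square. We now modify $X$ in three steps.

1. Delete the surplus over $\rho H^2$ in each square, starting with the points near the grid lines. On average, this removes at most $\rho^2\int(|\omega-1|+4H\omega)\,\tau$ couplings.
2. Fill every square up to $\rho H^2$ points. On average, this adds at most $\rho L^2[2s+4H(1+s)]$ points, each with at most $C\rho$ couplings.
3. Move all points to the centers of their squares. This affects only pairs whose distance is within $CH$ of 3, and there are at most $C\rho^2HL^2$ such pairs.

The outcome is always a translate of one fixed configuration, whose value of $W$ we call $W_0$. Equation (21) now follows from the Cauchy-Schwarz inequality.

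Completing the square in the energy $\sum_{i<k}U(c_i-c_k)$, we find that the density of $X$ relative to the ideal gas is $\Phi(X)/\langle\Phi\rangle_{\rm id}$, where

$$
\Phi(X)=Y(X)\exp\big[W(X)-W_0-\tfrac12K'\rho L^2s^2+\tfrac12nU(0)\big].\tag{22}
$$

Here, $Y$ is the partition function of the unbound colloids, multiplied by the indicator of the hard constraints on $X$ and averaged over the dimer colors. It is at most $e^{2NzL^2}\le e^{L^2}$. It is at least the probability that random colors satisfy the constraints.

We have $n\le\rho L^2(1+s)$ and $U(0)=K'/(\pi H^4\rho)$. Choose $H$ small and then $K'$ large. For all sufficiently large $\rho$, Eq. (21) then gives $\Phi\le e^{\delta\rho L^2/2}$ for every $X$. We take $H$ so small that, in addition, $CKH\le\delta/8$ in Eq. (21).

To bound $\langle\Phi\rangle_{\rm id}$ from below, take a finer grid of spacing $h$, with $1/h$ and $\rho h^2$ integers. Restrict the average to configurations with exactly $\rho h^2$ points in each fine square. These have $s\le Ch/H^2$, so for small $h$ the exponent in Eq. (22) is at least $-\delta\rho L^2/4$. Their ideal-gas probability is at least $\exp(-CL^2h^{-2}\ln\rho)$.

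Now place and color the $\rho L^2$ points one at a time. Each violates a hard constraint with probability at most $C\rho\,[(r_0^2+\varepsilon)/h^2+1/N]$. By Eq. (6), this tends to zero with $r_0$. Taking $\rho$ large and then $r_0$ small, we obtain $\langle\Phi\rangle_{\rm id}\ge e^{-\delta\rho L^2/2}$, which proves (II).

Thus any positional pattern with ideal-gas probability below $e^{-2\delta\rho L^2}$ is also exponentially improbable in the mixture. The relative entropy of the positions is at most $\delta\rho$ per unit area, although the bonds are algebraically ordered.

For (III), take a Poisson process with independent uniform colors. Delete every point involved in a violation of the $A$–$A$ constraints, and pin the $A$ particles at the remaining points. Regions more than 15 apart are independent, which gives the stated pair distribution function.

Choose the Poisson density large and then $r_0$ small, so that deletions are rare. The probability that a cell contains at least $m$ pins is then as close to 1 as we wish. By the Liggett-Schonmann-Stacey theorem [22], a field with a fixed range of dependence and marginals sufficiently close to 1 dominates independent variables of any prescribed mean less than 1. We take this mean to be $1-q/2$.

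A $B$ particle can always be attached to an unbound pin. By Jensen's inequality, the odds that a pin is bound, given everything else, are at least $\kappa/(Nz)\ge1024m/q$. A cell with at least $m$ pins therefore has $\chi_u=0$ with conditional probability less than $q/2$. The $\chi_u$ again dominate independent variables with mean $1-q$, and the rest of the proof of (I) is unchanged.

Some limits of these results should be stated.

- The mixture has very many species, and each colloid has at most one bond.
- The Boltzmann factors in Eq. (2) are tuned. The phase is therefore reached by varying the depletant activity at a fixed temperature, and we have not shown that it is stable under general changes of the potentials.
- For mobile $A$ particles, (II) bounds the amount of positional order but does not prove that positional correlations decay exponentially. Short-range positional order is proved only for the pinned particles in (III).
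- Since $g_B$ always decays, the model has no stage with long-range order of these bonds. The full two-stage melting of the Yukawa system [4,7] is not proved here.

In conclusion, we have shown that radial pair forces of finite range can produce algebraic sixfold bond-orientational order at arbitrarily large distances. For $\eta<1/4$, the mixture satisfies the criterion for a hexatic phase used in Ref. [4] at every depletant activity above a threshold. At low activity, the same mixture has exponentially decaying bond-orientational correlations, so a transition must occur in between.
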